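# The exact complexity of detecting catastrophic backtracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund, Drewes and van der Merwe showed that exponential backtracking of a prioritized NFA is decidable in EXPTIME, and left hardness open. We prove that the problem is PSPACE-complete, already for regular expressions of star height one over a binary alphabet. The exact degree of the worst-case matching time is computable in polynomial space. It is also computable in time $2^n\cdot\mathrm{poly}$ for $n$ letter-reading states, and the base 2 is optimal under the Strong Exponential Time Hypothesis (SETH). The largest finite degree is $\Theta(n2^n)$. The problem stays PSPACE-complete with lookarounds and atomic groups, becomes EXPSPACE-complete with counted repetition, and is undecidable with backreferences.

## 1. Introduction

### The model

Following [BDM], a *prioritized NFA* (pNFA) is a tuple $A=(Q_1,Q_2,\Sigma,q_0,\delta_1,\delta_2,F)$. The *reading states* $Q_1$ have a partial transition function $\delta_1:Q_1\times\Sigma\to Q_1\cup Q_2$. Each *choice state* $q\in Q_2$ has an ordered list $\delta_2(q)$ of $\varepsilon$-successors.

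The backtracking matcher makes calls $(q,w,C)$, where $w$ is the remaining input and $C:Q_2\to\mathbb N$ prevents infinite $\varepsilon$-loops.

- If $w=\varepsilon$ and $q\in F$, the call succeeds.
- Otherwise, if $q\in Q_1$, it returns the result of $(\delta_1(q,a),z,0)$ when $w=az$ and $\delta_1(q,a)$ is defined, and fails if not.
- Otherwise let $\delta_2(q)=q_1\cdots q_k$. It calls $(q_i,w,C[q\mapsto i])$ for $i=C(q)+1,\dots,k$ in order. It succeeds at the first success, and fails if there is none.

Let $T_A(w)$ be the total number of calls starting from $(q_0,w,0)$. Up to a factor 2, this is the size of the backtracking run in [BDM]. A function $T$ on words has *degree* $d\in\mathbb N$ if $\max_{|w|\le\ell}T(w)=\Theta(\ell^d)$, and degree $\infty$ if this maximum is $2^{\Theta(\ell)}$. We write $\deg A$ for the degree of $T_A$, which always exists (Section 3). Thus linear time is degree 1, which [BDM] call degree 0, and *exponential backtracking* is degree $\infty$. Constants in bounds on matching time may depend on $A$.

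A regular expression $E$ is compiled to a pNFA of size $O(|E|)$ by either the prioritized Thompson construction or the Java construction of [BDM]. Everything below holds for both, and we write $T_E$ and $\deg E$.

### Previous results

The main theorem of [BDM] decides whether $\deg A=\infty$ in EXPTIME. For hardness, [BDM] prove only an alternative: either this problem is PSPACE-hard, or universality is not PSPACE-hard for expressions without exponential backtracking. They also show that *failure backtracking*, the case $F=\emptyset$, can be analyzed in polynomial time.

Sugiyama and Minamide [SM] decide linearity using tree transducers with regular lookahead, and Nakagawa and Minamide [NM] compute the polynomial degree. Rathnayake and Thielecke [RT] give another analysis of exponential behavior. Weideman, van der Merwe, Berglund and Watson [W+] reduce matching time to the ambiguity of an exponentially larger NFA, which gives the degree in exponential time. Takahashi and Minamide [TM] develop an analyzer supporting lookahead and backreferences. Liu et al. [L+] identify backreference patterns that cause superlinear time.

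To my knowledge, exponential time has remained the best stated upper bound for the exact problem, and no hardness result for it has been proved.

### New results

**Theorem 1.**

(a) The degree of a pNFA is computable in polynomial space.

(b) For each fixed $d\in\{2,3,\dots\}\cup\{\infty\}$, it is PSPACE-hard to distinguish $\deg E=1$ from $\deg E=d$, for regular expressions $E$ of star height one over $\{0,1\}$.

Hence exponential backtracking is PSPACE-complete, both for pNFA and for regular expressions. So are the problems "$\deg=d$" and "$\deg\le d$" for every fixed integer $d\ge1$.

**Theorem 2.**

(a) The degree of a pNFA $A$ with $n$ reading states is computable in time $2^n|A|^{O(1)}$.

(b) Under SETH, there is no $\eta\in(0,1)$ for which $\deg A=1$ can be distinguished from $\deg A=\infty$ in time $(2-\eta)^n|A|^{O(1)}$. This holds even if $n$ counts all states.

**Theorem 3.** The largest finite degree of a pNFA with $n$ reading states is $\Theta(n2^n)$. The largest finite degree of a regular expression of size at most $m$ over a six-letter alphabet is $2^{\Theta(m)}$.

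**Theorem 4.** Exponential backtracking of regular expressions is

(a) PSPACE-complete with arbitrarily nested positive and negative lookaheads and lookbehinds and atomic groups, and the degree is still computable in polynomial space;

(b) EXPSPACE-complete with counted repetition, with bounds written in binary;

(c) undecidable with backreferences.

The lower bounds for pNFA in Theorems 2 and 3 use alphabets that grow with $n$. All results concern matchers without memoization.

**Sources of the methods.** The upper bounds combine the regular lookahead of [SM], the sink-state reduction to ambiguity of [BDM, W+], and the criteria of Weber and Seidl [WS]. Applying a cubic ambiguity algorithm to the resulting automaton would cost $8^n|A|^{O(1)}$, so Theorem 2(a) needs an additional argument. The reductions from machines use the invalid-computation method of Meyer and Stockmeyer [MS], which Freydenberger [Fr] applied to backreferences. The point here is that invalid computations can be recognized by an expression that itself backtracks very little.

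## 2. Ambiguity

Consider an NFA without $\varepsilon$-transitions that is *trim*, meaning that every state lies on an accepting run.

- It has *EDA* if some state has two distinct cycles with the same label.
- A *link* is a pair of states $x\ne y$ such that some word $v$ labels paths $x\to x$, $x\to y$ and $y\to y$.
- A *chain* of length $d$ is a sequence of links $(x_1,y_1),\dots,(x_d,y_d)$ with each $x_{i+1}$ reachable from $y_i$.

**Fact** ([WS]; see also [AMR]). *Let $\#(w)$ be the number of accepting runs on $w$. If the NFA has EDA, then $1+\#$ has degree $\infty$. Otherwise its degree is the maximum length of a chain.*

Without EDA, the two states of a link lie in different strongly connected components (SCCs). Indeed, a path $y\to x$ labeled $z$ would give two distinct cycles at $x$ labeled $vvz$. So a finite degree is at most the number of states.

We also allow initial states and transitions to carry multiplicities in $\mathbb N$. A run then counts with the product of its multiplicities. The *support* is the NFA formed by the initial states and transitions of positive multiplicity, trimmed.

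Suppose a transition of multiplicity at least 2 lies on a cycle of the support. Pumping that cycle shows that $1+\#$ has degree $\infty$. If there is no such transition, every run uses each multiple transition at most once. Passing to the support then changes $\#$ by a bounded factor, and the Fact applies.

**Lemma 5.** *Suppose an automaton with multiplicities is given implicitly, with states encoded by strings of polynomial length. Suppose that finality, and all multiplicities truncated at 2, are computable in polynomial space. Then so is the degree of $1+\#$.*

*Proof.* Reachability in the automaton, and in its twofold and threefold synchronous products, can be tested by guessing a path one step at a time. By Savitch's theorem, these tests are in PSPACE. So we can test in polynomial space whether a state belongs to the support, whether a multiple transition lies on a cycle, whether EDA holds, and whether a pair is a link.

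To test for a chain of length $d$, guess its links in order, storing only the current link and a binary counter. This is again in PSPACE. Try every $d$ up to the number of states. ∎

## 3. Upper bounds

### An automaton that counts calls

We may assume $F\subseteq Q_1$. To arrange this, add a final reading state $f$ with no transitions. Put $f$ first in the list of each final choice state, and make those choice states non-final. Each old call gains at most one additional call, at $f$, and keeps its result. So $T_A$ changes by at most a factor 2. Now $|Q_1|\le n+1$.

The *$\varepsilon$-tree* of a state $r$ has root $(r,0)$. A node $(q,C)$ with $q\in Q_1$ is a leaf. A node $(q,C)$ with $\delta_2(q)=q_1\cdots q_k$ has the children $(q_i,C[q\mapsto i])$ for $C(q)<i\le k$, in order. The depth is polynomial in $|A|$, since $\sum_qC(q)$ strictly increases along each branch.

Let $\Lambda(r)\in Q_1^*$ list the reading states at the leaves from left to right. For $S\subseteq Q_1$, let $\Lambda_S(r)$ be the shortest prefix of $\Lambda(r)$ containing a member of $S$, or all of $\Lambda(r)$ if there is none. Write $|\cdot|_p$ for the number of occurrences of $p$. These lists can be exponentially long, but we need little information about them.

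**Lemma 6.** *Given $r,S,p$, one can decide whether $\Lambda(r)$ meets $S$, and compute $\min(2,|\Lambda_S(r)|_p)$, in polynomial time.*

*Proof.* Let $X\subseteq Q_1$, and let $(q,C)$ be a node. Form the graph with an edge from each choice state $q'$ to the $i$th entry of $\delta_2(q')$ whenever $i>C(q')$. The subtree at $(q,C)$ has a leaf in $X$ if and only if $X$ is reachable from $q$ in this graph. The condition is necessary because $C$ only increases along a branch. It is sufficient because a simple path leaves each state at most once, so none of its edges becomes blocked before it is used.

Taking $X=S$ gives the first claim. For the second, take $X=S\cup\{p\}$ and search the tree from left to right, entering only subtrees that have a leaf in $X$. This finds the first two such leaves, or all of them if there are fewer, while visiting at most two branches. These leaves determine $\min(2,|\Lambda_S(r)|_p)$. ∎

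A call at a reading state does not depend on $C$. Let $S(w)$ be the set of reading states that succeed on $w$. The call $(r,w,0)$ traverses the $\varepsilon$-tree of $r$. The reading states it calls on $w$ are exactly those listed in $\Lambda_{S(w)}(r)$, and it succeeds if and only if this list meets $S(w)$. Hence $S(\varepsilon)=F$ and $S(aw)=a\cdot S(w)$, where
$$a\cdot S=\{q\in Q_1:\ \delta_1(q,a)\text{ is defined and }\Lambda(\delta_1(q,a))\text{ meets }S\}.$$

Define an automaton $\mathcal N_A$ with states $(q,S)$, where $q\in Q_1\cup\{\bot\}$ and $S\subseteq Q_1$.

- For $p\in Q_1$, the state $(p,S)$ has initial multiplicity $|\Lambda_S(q_0)|_p$.
- For $p,q\in Q_1$ with $\delta_1(q,a)$ defined, the transition $(q,a\cdot S)\xrightarrow{a}(p,S)$ has multiplicity $|\Lambda_S(\delta_1(q,a))|_p$.
- For $q\in Q_1\cup\{\bot\}$, the transition $(q,a\cdot S)\xrightarrow{a}(\bot,S)$ has multiplicity 1.
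- The final states are all pairs $(q,F)$.

By construction, $\mathcal N_A$ has the following property.

> $(*)$ The second components along a path are determined by its label and its last second component.

**Lemma 7.** *The number $\#(w)$ of accepting runs of $\mathcal N_A$ equals the number of calls at reading states on input $w$. Consequently $T_A(w)=\Theta(1+\#(w))$.*

*Proof.* For each factorization $w=uz$, the number of calls at $p\in Q_1$ with remaining input $z$ equals the number of $u$-labeled paths from an initial state to $(p,S(z))$, counted with multiplicity. For $u=\varepsilon$ this is the definition of the initial multiplicities. The induction step holds because each call at $q$ on $az$ gives rise to exactly $|\Lambda_{S(z)}(\delta_1(q,a))|_p$ calls at $p$ on $z$.

Each such path extends in exactly one way to an accepting run that reads $z$ by moving through $\bot$-states. Conversely, by $(*)$, an accepting run on $w=uz$ has second component $S(z)$ after $u$. So it arises in this way exactly once, from its longest prefix avoiding $\bot$.

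Finally, every call belongs to the traversal of an $\varepsilon$-tree started by the initial call or by a reading state. These trees have size independent of $w$. ∎

**Proof of Theorem 1(a).** Apply Lemma 5 to $\mathcal N_A$, using Lemmas 6 and 7. ∎

Counting the states of $\mathcal N_A$ also gives
$$\deg A<\infty\ \Longrightarrow\ \deg A\le(n+2)2^{n+1}.\tag{1}$$

### Proof of Theorem 2(a)

By Lemma 6 we can build the support of $\mathcal N_A$, and test for multiple transitions on cycles, in time $2^n|A|^{O(1)}$.

For $j=2,3$, let $\mathcal G_j$ be the $j$-fold synchronous product of the support, restricted to tuples whose states all have the *same* second component. An edge is determined by a letter, the set at its target, and $2j$ first components. So both graphs can be built in time $2^n|A|^{O(1)}$.

By $(*)$, two equally labeled cycles at one state have the same second components throughout. Hence EDA holds if and only if some SCC of $\mathcal G_2$ contains both a diagonal and a non-diagonal pair.

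Suppose EDA fails, and consider the three paths witnessing a link $(x,y)$. The paths $x\to y$ and $y\to y$ have the same label and endpoint, so their second components agree throughout. In particular $x$ and $y$ have the same second component. By $(*)$, the second components along $x\to x$ agree with those of the other two paths. Therefore a pair $x\neq y$ is a link if and only if $\mathcal G_3$ has a path from $(x,x,y)$ to $(x,y,y)$.

To find all links at once, we use a device of [WS]. For each vertex $(x,y,y)$ of $\mathcal G_3$ with $x\ne y$, add a *back edge* to $(x,x,y)$. We claim that $(x,y)$ is a link if and only if these two vertices lie in one SCC of the augmented graph.

The forward direction is immediate. For the converse, take an augmented path from $(x,x,y)$ to $(x,y,y)$, and let $v$ be the word read by its ordinary edges. Back edges preserve the first and third coordinates, so $v$ labels paths $x\to x$ and $y\to y$. Now follow the second coordinate until it first equals the third, and follow the third from then on. No back edge occurs before the switch, so this is a path $x\to y$ labeled $v$. The claim follows.

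One SCC computation thus finds all links. Take the acyclic graph of SCCs of the support, with edges of weight 0 for transitions between different SCCs and edges of weight 1 for links. The degree is the maximum weight of a path in this graph. All these graph computations take linear time. ∎

## 4. PSPACE-hardness

In expressions, $\Sigma$ denotes the union of all letters, each occurring once.

We use two properties shared by the Thompson and Java constructions. They try the left operand of a union first. Also, paths through a subexpression correspond bijectively to its parses, that is, to choices of union operands and iteration counts.

Suppose no starred subexpression has a body matching $\varepsilon$. Then there are no $\varepsilon$-cycles, and $C$ never blocks a transition. A failing search therefore makes exactly one call for each path from the initial state whose label is a prefix of the input. For such an expression $G$, let $\pi_G(w)$ be the number of these paths.

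**Lemma 8 (filter lemma).** *Let $P$ and $B$ be expressions without stars. Call a word* clean *if it has no prefix in $L(P)$ and no factor in $L(B)$. Suppose that $G$ matches no clean word and that no star in $G$ has a body matching $\varepsilon$. Put*
$$E=(P\mid\Sigma^*B)\,\Sigma^*\ \mid\ G.$$
*Then*
$$\max_{|w|\le\ell}T_E(w)=\Theta\Big(\ell+\max_{w\text{ clean},\ |w|\le\ell}\pi_G(w)\Big).$$

*Proof.* Consider paths in the left alternative that have not reached the trailing $\Sigma^*$. On a given input, such a path is determined by the number of completed iterations of the first $\Sigma^*$ and a bounded number of further steps. So there are $O(|w|+1)$ of them. The first time the search reaches the trailing $\Sigma^*$, it succeeds within $O(|w|+1)$ further calls and the whole search ends.

Thus the left alternative always costs $O(|w|+1)$. It also costs at least $|w|$, since it either accepts $w$ or explores the path on which the first $\Sigma^*$ reads all of $w$.

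The left alternative fails exactly on clean words, so only on these is $G$ tried. Prefixes of clean words are clean, so the search never reaches the end of $G$. It therefore makes exactly $\pi_G(w)$ calls there. ∎

### Proof of Theorem 1(b)

**A computation as a binary recurrence.** Fix a deterministic one-tape machine $M$ deciding a PSPACE-complete language in polynomial space. Let $\Gamma$ consist of its tape symbols, its (state, tape symbol) pairs, and a separator $\#$. We may assume that $M$ repeats its last configuration forever after halting, and that acceptance is signaled by one particular symbol $\gamma_{\rm acc}\in\Gamma$.

Suppose $M$ stays within $s\ge1$ cells on the given input. Put $L=s+1$, and let
$$y=y_0y_1\cdots=\#I_0\#I_1\#I_2\cdots$$
be its sequence of configurations, each of length $s$. There is a function $\psi$, depending only on $M$, such that $y_{j+L}=\psi(y_{j-1},y_j,y_{j+1})$ for all $j\ge1$.

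Give the symbols of $\Gamma$ distinct bit strings $\beta_1\cdots\beta_t$ of equal length, and encode them as
$$c(\gamma)=110\,\beta_10\,\beta_20\cdots\beta_t0.$$
Let $b=2t+3$ and $x=x_0x_1\cdots=c(y)$. The factor $11$ occurs in $x$ exactly at the starts of blocks, and $111$ never occurs.

Put $h=c(\gamma_{\rm acc})$. If $M$ rejects, $h$ does not occur in $x$. If $M$ accepts, $h$ occurs at all positions of some infinite arithmetic progression.

Put $r=4b$ and $N=b(L+2)\ge r$. Let $i=bj+e$ with $0\le e<b$. The window $x_i\cdots x_{i+r-1}$ determines $e$, through the position of its first $11$. It also contains the codes of $y_{j+1},y_{j+2},y_{j+3}$, so it determines $y_{j+2+L}$. Bit $e$ of the code of that symbol is $x_{i+N}$. Hence there is a function $\varphi:\{0,1\}^r\to\{0,1\}$, depending only on $M$, with
$$x_{i+N}=\varphi(x_i\cdots x_{i+r-1})\qquad(i\ge0).\tag{2}$$

**The filter.** For a letter $\beta$, let $\bar\beta$ be the union of all other letters. For nonempty words define
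$$D(\beta)=\bar\beta,\qquad D(\beta v)=\big(\bar\beta\mid\beta\,D(v)\big).$$
A word has a prefix in $L(D(v))$ exactly when it disagrees with $v$ at some position. Let $u=x_0\cdots x_{N-1}$, and put
$$P=D(u),\qquad B=\text{the union, over }v\in\{0,1\}^r,\text{ of }\ v\,\Sigma^{N-r}\,\overline{\varphi(v)}.$$
Since $r$ is constant, both have size $O(N)$, and both are computable in polynomial time. By (2) and induction on the position, the clean words are exactly the finite prefixes of $x$.

**The second alternative.** Put
$$G_\infty=\Sigma^*h\,(\Sigma\mid\Sigma)^*\,111,\qquad G_d=\Sigma^*h\,\underbrace{\Sigma^*\cdots\Sigma^*}_{d-1}\,111\quad(2\le d<\infty).$$
None of these matches a clean word, so Lemma 8 applies with $G=G_d$. The resulting expression $E$ has star height one. Let $w$ be the prefix of $x$ of length $\ell$.

If $M$ rejects, no path gets past $h$. So $\pi_G(w)=O(\ell)$ and $\deg E=1$.

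Suppose $M$ accepts. For $d=\infty$, each letter after the first $h$ can be read in two ways, so $\pi_G(w)\ge2^{\ell-O(1)}$. For finite $d$, a path is determined by at most $d$ iteration counts and a bounded number of further steps, so $\pi_G(w)=O(\ell^d)$. The first half of $w$ contains $\Omega(\ell)$ occurrences of $h$, and each has $\Omega(\ell^{d-1})$ continuations, so $\pi_G(w)=\Omega(\ell^d)$. In both cases $\deg E=d$. ∎

## 5. The base 2 is optimal

An instance of *$k$-Hitting Set* consists of distinct subsets $X_1,\dots,X_m$ of $U=\{1,\dots,v\}$, each of size at most $k$, and a number $t\le v$. It asks whether some $t$-element subset of $U$ meets every $X_j$. Cygan et al. [C+] proved that, under SETH, for every $c<2$ there is a $k$ for which this problem has no $O(c^v)$-time algorithm.

**Proof of Theorem 2(b).** We may assume $1\le m\le(v+1)^k$. Let $Z=\{1,\dots,\lceil\log_2(m+1)\rceil\}\times\{0,1\}$. For $0\le j\le m$, let $K_j\subseteq Z$ consist of the pairs $(i,\ i\text{th bit of }j)$. These sets are distinct and have equal size, so none contains another.

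The reading states are $U\cup Z\cup\{\top,g\}$, and only $\top$ is final. There are three kinds of letters:

- $\mathrm{swap}_{x,y}$, for $x,y\in U$, exchanges $x$ and $y$ and fixes every other state of $U\cup K_0$.
- $\mathrm{hit}_{j,x}$, for $x\in X_j$, fixes every state of $U\setminus\{x\}$ and maps $K_{j-1}$ bijectively onto $K_j$.
- $e$ fixes every state of $U\cup K_m$.

All unspecified transitions from $U\cup Z\cup\{\top\}$ lead to $\top$. The state $g$ loops on every letter except $e$. On $e$ it moves to a choice state with list $gg$. The initial state is a choice state that lists $\{t+1,\dots,v\}\cup K_0$ and then $g$.

Place a token on each state of $\{t+1,\dots,v\}\cup K_0$. Tokens move deterministically, and a word is accepted exactly when some token reaches $\top$. The tokens in $Z$ enforce the order of the letters. So the rejected words are exactly the prefixes of words
$$\sigma\ \mathrm{hit}_{1,x_1}\cdots\mathrm{hit}_{m,x_m}\ e^i,$$
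where $\sigma$ is a sequence of swaps and each $x_j\in X_j$ is one of the $t$ elements of $U$ left without a token by $\sigma$. Swaps can leave any $t$-element set empty. Hence some rejected word contains $e$ if and only if a hitting set exists.

The searches from the tokens take linear time in total, and $g$ is tried only on rejected words. If there is no hitting set, those words avoid $e$, and $\deg A=1$. Otherwise the displayed words cost at least $2^i$ calls, and $\deg A=\infty$.

The pNFA has $v+O(k\log v)$ states and size $v^{O(k)}$. An algorithm as in the theorem would thus solve $k$-Hitting Set in time $(2-\eta)^vv^{O(k)}=O((2-\eta/2)^v)$ for every fixed $k$, contradicting SETH. ∎

## 6. The largest finite degree

Both upper bounds in Theorem 3 follow from (1). We prove the lower bounds.

### Automata

Let $k=n-1\ge1$ and $\mu=2^k-1$. List the nonempty subsets of $\{1,\dots,k\}$ as $H_1,\dots,H_\mu$ in order of nondecreasing size. Then $H_j\subseteq H_i$ implies $j\le i$.

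The reading states are $1,\dots,k$ and $\top$. Only $\top$ is final, and it loops on all letters. The initial state is the single element of $H_1$. The letters are $a_i$ for $i\le\mu$ and $b_i$ for $i<\mu$. Both $a_i$ and $b_i$ send states outside $H_i$ to $\top$. From $q\in H_i$:

- $a_i$ leads to a choice state listing $\{p\in H_i:p\ge q\}$;
- $b_i$ leads to a choice state listing $H_{i+1}$.

*The degree is finite.* Suppose a reading state $q$ fails on a word $z$. After each prefix of $z$, the set of reading states reachable from $q$ is nonempty and avoids $\top$, so it is some $H_j$. If the next letter is $a_i$ or $b_i$, then $H_j\subseteq H_i$. The letter $a_i$ produces a superset of $H_j$, so the index does not decrease. The letter $b_i$ produces $H_{i+1}$, so the index strictly increases.

Thus $z$ contains fewer than $\mu$ letters $b_i$. Between them, the reading state on any path is nondecreasing. So a path changes its reading state fewer than $k\mu$ times, and the failing call costs $O((|z|+1)^{k\mu})$. A successful search on $w$ consists of one branch of length $O(|w|+1)$ with $O(|w|+1)$ such failing calls attached. Hence $T_A$ is polynomially bounded.

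*The degree is large.* The word $a_1^jb_1a_2^jb_2\cdots b_{\mu-1}a_\mu^j$ has length $O(j)$ and is rejected, so all its paths are explored. A path may enter the block $a_i^j$ at $\min H_i$ and climb through all of $H_i$, stepping up at any $|H_i|-1$ of the $j$ positions. This gives $\prod_i\binom{j}{|H_i|-1}$ paths. Therefore
$$\deg A\ge\sum_i(|H_i|-1)=k2^{k-1}-2^k+1=\Omega(n2^n).$$

### Expressions

The six letters are two *separators* $\#_0,\#_1$ and four *digits* $(x,c)\in\{0,1\}^2$. In a digit, $x$ is a bit of a counter and $c$ is the incoming carry. Define
$$\mathrm{in}(\#_c)=0,\quad \mathrm{out}(\#_c)=c,\quad \mathrm{in}(x,c)=c,\quad \mathrm{out}(x,c)=x\wedge c.$$
Let $P=D(\#_0(0,0)^k)$. Let $B$ be the union of the following expressions, for letters $\alpha,\beta$:

- $\alpha\beta$, where $\mathrm{out}(\alpha)\ne\mathrm{in}(\beta)$;
- $\alpha\Sigma^k\beta$, where $\alpha$ is a separator and $\beta$ is not;
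- $\alpha\Sigma^k\beta$, where $\alpha=(x,c)$ and $\beta$ is not a digit with first component $x\oplus c$.

A clean word is a sequence of rows, the last possibly incomplete. A row is a separator followed by $k$ digits, whose first components spell a number with the least significant bit first. The first row holds 0. If a row starts with $\#_c$ and holds $\nu$, the next row holds $\nu+c$. No row can follow an overflow, because separators have incoming carry 0. So a clean word contains $\#_1$ at most $2^k$ times.

Let $Y$ be the union of the five letters other than $\#_1$, and put
$$G=(Y^*Y^*\#_1)^*\,\#_1\#_1.$$
Since $\#_1\#_1\in L(B)$, Lemma 8 applies. It gives an expression $E$ of size $O(k)$.

On a clean word of length $\ell$, a path in $G$ begins at most $2^k+1$ outer iterations, each with $O(\ell^2)$ choices. So $\deg E$ is finite.

For $j\ge1$, take the clean word in which each value $0,\dots,2^k-2$ occupies $j$ rows starting with $\#_0$ and then one row starting with $\#_1$. Its length is $O(j)$. Each of its $2^k-1$ letters $\#_1$ is preceded by a segment that $Y^*Y^*$ can split in at least $j$ ways. So $\deg E\ge2^k-1$. This proves Theorem 3. ∎

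## 7. Extended regular expressions

### Lookarounds and atomic groups: Theorem 4(a)

We prove a more general upper bound. A *local matcher* has a finite set of procedures, one of which is the start procedure, and a finite set of return values. On input $w$, a call $(q,i)$ with $0\le i\le|w|$ runs a deterministic routine. The routine sees $q$ and the two letters, or end markers, adjacent to position $i$. It may call procedures at those of the positions $i-1,i,i+1$ that exist, and use their return values. The run begins with the start procedure at position 0.

We require the following.

- The numbers of procedures and return values are polynomial in the size of the description.
- Each routine can be simulated in polynomial space, and halts whatever answers it receives.
- Every call terminates on every input.

The running time is then proportional to the number of calls. A single routine makes at most exponentially many calls, so they can be indexed with polynomially many bits.

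**Proposition 9.** *The running time of a local matcher has a degree, and this degree is computable in polynomial space.*

*Proof.* Fix $w$. A *table* assigns a return value $s_i(q)$ to every pair $(q,i)$. It is *consistent* if each routine $(q,i)$, when its calls are answered from the table, returns $s_i(q)$. The table of true return values is consistent. It is the only consistent table, by induction on the recursion depth of $(q,i)$.

The *call graph* has the vertices $(q,i)$ and one edge for each call made by the routine of $(q,i)$. Parallel edges are distinguished by the index of the call. The graph is acyclic because all calls terminate. The calls in the run on $w$ correspond bijectively to the paths that begin at the start vertex.

An *annotation* consists of a table, a set of marked vertices, and at most one selected outgoing edge for each marked vertex, recorded by its index and target. It is *valid* if:

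1. the table is consistent, and the selected edges are calls that the routines make under this table;
2. the start vertex and all targets of selected edges are marked;
3. every marked vertex other than the start vertex is the target of a selected edge.

By acyclicity, following selected edges backwards from any marked vertex leads to the start vertex. Each vertex has at most one selected outgoing edge, so the marked vertices and selected edges form a single path. Hence valid annotations correspond bijectively to calls in the run.

The part of an annotation belonging to one position has polynomial length. The conditions at position $i$ involve only the adjacent letters and the parts at positions $i-1,i,i+1$. They can be checked in polynomial space.

Now take the NFA that guesses these parts from left to right, remembering the last two parts and the last letter. It checks position $i$ when reading letter $i+1$, and checks the last position through its final states. It has exactly one accepting run per valid annotation. Lemma 5 finishes the proof. ∎

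Backtracking with lookarounds and atomic groups is a local matcher, with one procedure per state of the compiled expression.

- A reading state checks the next letter and calls its successor one position further on. The body of a lookbehind is matched from right to left, as in JavaScript.
- Any other state performs the search along $\varepsilon$-transitions inside its routine, on a stack of polynomial depth. It calls the reading states that it meets. The final state of the whole expression succeeds exactly at the end of the input.
- At a lookaround, the search first runs the body from the current position, with the end of the body always succeeding. It then continues or fails according to the result and the polarity.
- If the continuation after an atomic group $\gamma$ fails, the exit of $\gamma$ returns a special value $\mathrm{cut}_\gamma$. This value is passed back without trying further alternatives until it reaches the entry of $\gamma$, where it becomes an ordinary failure.

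Along a chain of calls, the lookaround nesting depth never decreases. While it stays constant, every reading step moves in the same direction. So all calls terminate, and Proposition 9 applies. Hardness follows from Theorem 1(b). ∎

### Counted repetition: Theorem 4(b)

The expression $R\{i,j\}$ abbreviates $i$ copies of $R$ followed by $j-i$ nested optional copies $(R(R(\cdots)\mid\varepsilon)\mid\varepsilon)$. Unfolding all these abbreviations increases the size at most exponentially. So Theorem 1(a) gives membership in EXPSPACE.

For hardness, repeat the proof of Theorem 1(b) for $d=\infty$, with a machine that decides an EXPSPACE-complete language in exponential space. In $B$, write $\Sigma^{N-r}$ as $\Sigma\{N-r,N-r\}$. The initial segment of $x$ has the form $u=u_0\kappa^tu_1$. Here $\kappa$ is the code of the blank symbol, $t\ge1$ has polynomially many bits, and $u_0,u_1$ are nonempty words computable in polynomial time. Replace $P$ by
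$$D(u_0)\ \mid\ u_0\,\kappa\{0,t-1\}\,D(\kappa)\ \mid\ u_0\,\kappa\{t,t\}\,D(u_1).$$
This again detects exactly the disagreements with $u$, and it unfolds to an expression without stars. The whole expression has polynomial size, and the rest of the proof is unchanged. ∎

### Backreferences: Theorem 4(c)

We write $[R]$ for a group that captures the text matched by $R$, and $\backslash1$ for a backreference to that text. Evaluating a backreference costs between 1 and $O(|w|+1)$ steps. Each alternative below uses at most one group and one backreference.

It is undecidable whether a deterministic two-counter machine, started in state $z_0$ with zero counters, reaches a given state $h\ne z_0$ [Mi]. We may assume that:

- the machine runs forever, staying in $h$ once it gets there;
- the next state depends only on the current state and on which counters are zero;
- entering a state $z$ adds fixed amounts $\Delta_a(z),\Delta_b(z)\in\{-1,0,1\}$ to the counters, which never become negative.

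Let $Z$ denote the state set and also the union of its letters, and let $\Sigma=Z\cup\{a,b\}$. Encode a configuration as $za^ib^j$, and let $x$ be the infinite concatenation of the configurations of the run.

For $c=-1,0,1$, let $a^{\ne c}$ be $a^*$, $aa^*$ and $(\varepsilon\mid aaa^*)$, respectively. It matches the words $a^e$ with $e\ne c$. Define $b^{\ne c}$ in the same way. Let $B$ be the union of the following expressions:

1. $ba$;
2. $zIJz'$, for $I\in\{\varepsilon,aa^*\}$ and $J\in\{\varepsilon,bb^*\}$, whenever $z'$ is not the successor of $z$ under the zero tests described by $I$ and $J$;
3. for each $z\in Z$, the four expressions
$$Z\,[a^*]\,b^*\,z\,\backslash1\,a^{\ne\Delta_a(z)}\,(b\mid Z),\qquad Z\,[a^*]\,a^{\ne-\Delta_a(z)}\,b^*\,z\,\backslash1\,(b\mid Z),$$
$$Z\,a^*\,[b^*]\,z\,a^*\,\backslash1\,b^{\ne\Delta_b(z)}\,Z,\qquad Z\,a^*\,[b^*]\,b^{\ne-\Delta_b(z)}\,z\,a^*\,\backslash1\,Z.$$

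Take two consecutive configurations followed by a state letter. An expression in item 3 matches at their start exactly when a counter changes by the wrong amount. The group captures the smaller of the old and new values of that counter. Put
$$E=\big(\bar z_0\mid z_0(a\mid b)\mid\Sigma^*B\big)\,\Sigma^*\ \mid\ \Sigma^*h\,(\Sigma\mid\Sigma)^*\,ba.$$

In the left alternative, every star applies to a single letter or a union of distinct letters. A search path is therefore determined by a bounded number of iteration counts and a bounded number of further choices. So the left alternative takes polynomial time on every input.

Suppose the machine reaches $h$. Neither alternative matches a prefix of $x$. On these prefixes the right alternative is explored in full, and takes time $2^{\Omega(\ell)}$.

Suppose the machine does not reach $h$, and assume that some word containing $h$ is not matched by the left alternative. This word starts with $z_0$ followed by a state letter, and it avoids $ba$. Up to its first $h$, it is therefore a sequence of configurations beginning with the initial one. By items 2 and 3 and induction, these configurations and the following state $h$ agree with the run, a contradiction. So the right alternative is tried only on words without $h$, where it takes linear time. The total time is polynomial.

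Thus $E$ has exponential backtracking if and only if the machine reaches $h$. ∎
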